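\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Ell}{\mathcal{L}(V_{0},V_{1})}
\newcommand{\aich}{\Hom(V_{0},V_{1})}
\newcommand{\svo}{s(V_{0})}
\newcommand{\spp}{s_{++}(V_{0})}

\begin{document}

\title{\bf A Short Construction of the Equivariant Tower\\ Under a Space of Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller showed that a Stiefel manifold is stably a wedge of Thom spaces over Grassmannians. For the space of isometries between two representations of a compact Lie group, Ullman replaced this wedge by a tower of $G$-spectra. We give a short, self-contained proof of his theorem. We introduce one extra real parameter, a threshold lying between two consecutive eigenvalues of a selfadjoint operator. This produces a space which is homeomorphic to the required mapping cone and which deformation retracts onto the next stage of the tower. We conclude by showing that the tower splits when the source is a subrepresentation of the target, as Ullman conjectured.
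\end{abstract}

\section{Introduction}

\subsection{Motivation - Miller's Splitting and Ullman's Tower}

Let $V_{0}$ and $V_{1}$ be finite dimensional Hermitian spaces, put $d:=\dim V_{0}$ and let $\Ell$ be the space of linear isometries $V_{0}\to V_{1}$. We write $X_{\infty}$ for the one-point compactification of $X$, $s(V)$ for the space of selfadjoint endomorphisms of $V$, and $T$ for the tautological bundle over the Grassmannian $G_{k}(V_{0})$. Given a decomposition $V_{1}=V_{0}\oplus V_{2}$, Miller \cite{Miller} constructed a stable splitting
$$\Sigma^{\infty}\Ell_{\infty}\simeq\bigvee_{k=0}^{d}G_{k}(V_{0})^{\Hom(T,V_{2})\oplus s(T)}.$$
This splitting respects the symmetries of the decomposition; see Crabb \cite{Crabb}. Between two arbitrary representations there may be no equivariant embedding from which to start. Ullman showed that the summands nevertheless survive, as the layers of a tower. Below, $\Hom(T,V_{1}-V_{0})$ is the virtual bundle $\Hom(T,V_{1})-\Hom(T,V_{0})$.

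\begin{thm}[Ullman {\cite[Theorem 4.1.1]{Thesis}, \cite{Ullman}}]\label{main}
Let $G$ be a compact Lie group and let $V_{0}$ and $V_{1}$ be finite dimensional unitary representations of $G$. There is a natural tower of finite $G$-$CW$-spectra
$$\Sigma^{\infty}\Ell_{\infty}=X_{d}\xrightarrow{\pi_{d}}X_{d-1}\xrightarrow{\pi_{d-1}}\cdots\xrightarrow{\pi_{1}}X_{0}=S^{0}$$
satisfying the two conditions below.
\begin{enumerate}
\item The composite of the maps $\pi_{k}$ is induced by the projection $\Ell\to\mathrm{pt}$.
\item For $1\leqslant k\leqslant d$ there is a cofibre triangle
$$G_{k}(V_{0})^{\Hom(T,V_{1}-V_{0})\oplus s(T)}\xrightarrow{\phi_{k}}X_{k}\xrightarrow{\pi_{k}}X_{k-1}\xrightarrow{\delta_{k}}\Sigma\, G_{k}(V_{0})^{\Hom(T,V_{1}-V_{0})\oplus s(T)}.$$
\end{enumerate}
\end{thm}

Here naturality refers to unitary isomorphisms of $V_{0}$ and isometric embeddings of $V_{1}$. Ullman assumes that $d\leqslant\dim V_{1}$, which we do not need. When it holds, our tower is the same as his (Remark \ref{same}).

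The only proof of Theorem \ref{main} that we know of is the one in \cite{Thesis} and its published form \cite{Ullman}. It extends the functional calculus to face-preserving maps of spaces of eigenvalues, classifies such maps up to homotopy by a degree, and builds an NDR pair from a conformal map. This gives the top triangle. The other triangles come from a fibrewise version of the argument, after a degenerate locus has been collapsed.

There is related work in other directions. Arone \cite{Arone} derived Miller's splitting from Weiss calculus \cite{Weiss}, and equivariant forms of that calculus exist for finite groups \cite{Tynan,BH}. Schwede \cite{Schwede} proved global splittings of infinite Stiefel manifolds. As far as we know, none of these papers proves Theorem \ref{main}.

\subsection{How to Simplify}

A point of Ullman's $k^{\text{th}}$ space is a selfadjoint operator $\alpha$ together with an isometry on those eigenspaces of $\alpha$ which lie above the $(k+1)^{\text{st}}$ largest eigenvalue. We allow this cut-off to be any number $t$ between the $(k+1)^{\text{st}}$ and the $k^{\text{th}}$ largest eigenvalues. The resulting space $N_{k}$ contains two consecutive stages of the tower, and the proof consists of two observations.
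\begin{itemize}
\item Raising $t$ deforms $N_{k}$ onto the lower stage (Proposition \ref{retract}).
\item Once $t$ is strictly above the $(k+1)^{\text{st}}$ eigenvalue it singles out a $k$-plane. This makes $N_{k}$ homeomorphic to the mapping cone of a map from the Thom space to the upper stage (Proposition \ref{cone}).
\end{itemize}
Thus the cofibre sequences hold by definition. No degrees are computed, no inclusion has to be proved a cofibration, and one argument covers every $k$.

The stages of the tower, their description by equations and the bundle identity in \S\ref{stabilizing} are due to Ullman \cite[Chapter 4]{Thesis}. Up to a change of coordinates, so is the map $\tilde{\phi}_{k}$, which for $k=d$ is the polar decomposition collapse of \cite{Miller,Crabb}. Our map $\Phi_{k}$ is adapted from the null-homotopies that Ullman records after proving the theorem \cite[\S6.2]{Thesis}. The new step is to keep the homotopy parameter as a coordinate of the target, which turns the null-homotopy into a homeomorphism. A precedent in a different setting is Weiss's identification of certain mapping cones with Thom spaces \cite{Weiss}. The operation in Lemma \ref{threshold} is known as singular value thresholding \cite{CCS}. We prove what we need, and quote no result from any of these papers.

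\subsection{Section Layouts}

The rest of this section fixes conventions. In Section \ref{building} we define the tower and the spaces $N_{k}$. In Section \ref{cofibres} we identify $N_{k}$ as a mapping cone and deduce Theorem \ref{main}. Section \ref{subrep} is an application to the case where $V_{0}$ is a subrepresentation of $V_{1}$.

\subsection{Conventions}

The group $G$ acts on spaces of linear maps by conjugation. The constructions of Sections \ref{building} and \ref{cofibres} use nothing but the inner products, so all of their maps and homotopies are equivariant.

As in \cite{Thesis}, a dashed symbol $A'$ denotes a locally compact Hausdorff space, and $A:=(A')_{\infty}$. The cone on $A$ is $CA:=([0,\infty)\times A')_{\infty}$. The mapping cone of a based map $f:A\to B$ is $C_{f}:=B\cup_{f}CA$, glued along the copy of $A$ at $0$. A cofibre sequence is a sequence isomorphic in the homotopy category to some $A\to B\to C_{f}\to\Sigma A$. Spectra are indexed on a complete $G$-universe \cite{LMS}. For any representation $U$ the functor $\Sigma^{-U}\Sigma^{\infty}$ takes cofibre sequences to cofibre triangles.

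We write $s_{++}(V)$ for the positive definite elements of $s(V)$, so that $\log:s_{++}(V)\to s(V)$ is a homeomorphism. Norms are operator norms, and the endomorphism of the zero space has norm $0$. For a linear map $\beta$ we put $\rho(\beta):=(\beta^{\dag}\beta)^{1/2}$; thus $\|\rho(\beta)v\|=\|\beta v\|$ for all $v$. We put $x_{+}:=\max(x,0)$, and apply such functions to selfadjoint operators through their eigenvalues. The eigenvalues of $\alpha\in\svo$ are listed in \emph{decreasing} order:
$$\mu_{1}(\alpha)\geqslant\cdots\geqslant\mu_{d}(\alpha),\qquad\text{and we set}\quad\mu_{d+1}(\alpha):=0.$$

\subsection{Notes on Continuity and Properness}\label{notes}

We use the standard facts that $\mu_{j}(\alpha)$, $\alpha_{+}$ and $\rho(\beta)$ depend continuously on their arguments. We also use two facts about continuous maps of locally compact Hausdorff spaces. First, $f$ is proper whenever some composite $g\circ f$ is proper. Second, if $O\subseteq A'$ is open then a proper map $O\to B'$ extends to a continuous based map $A\to B$, sending the complement of $O$ to the basepoint.

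\section{Building the Tower}\label{building}

We first build a tower of spaces from $S^{\svo}\wedge\Ell_{\infty}$ to $S^{\svo}$, and desuspend it in \S\ref{stabilizing}.

\subsection{The Spaces}

\begin{defn}\label{spaces}
Set
$$E:=\{(\alpha,t,\beta)\in\spp\times[0,\infty)\times\aich:\rho(\beta)=(\alpha-t)_{+}\}.$$
Define closed subspaces of $E$ as follows:
\begin{align*}
\tilde{X}_{k}'&:=\{(\alpha,t,\beta)\in E:t=\mu_{k+1}(\alpha)\}&&(0\leqslant k\leqslant d),\\
N_{k}'&:=\{(\alpha,t,\beta)\in E:\mu_{k+1}(\alpha)\leqslant t\leqslant\mu_{k}(\alpha)\}&&(1\leqslant k\leqslant d).
\end{align*}
\end{defn}

Thus $N_{k}$ contains both $\tilde{X}_{k}$ and $\tilde{X}_{k-1}$ as closed subspaces. The space $N_{k}'$ is closed in the product above, and its points satisfy $t\leqslant\|\alpha\|$ and $\|\beta\|\leqslant\|\alpha\|$. Hence the projection $N_{k}'\to\spp$ is proper.

On $\tilde{X}_{d}'$ we have $t=0$, and the equation $\rho(\beta)=\alpha$ says exactly that $\beta\alpha^{-1}$ is an isometry. On $\tilde{X}_{0}'$ we have $t=\|\alpha\|$ and $\beta=0$. So the coordinates $(\log\alpha,\beta\alpha^{-1})$ and $\log\alpha$ give homeomorphisms
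\begin{equation}\label{ends}
\tilde{X}_{d}\cong S^{\svo}\wedge\Ell_{\infty},\qquad\tilde{X}_{0}\cong S^{\svo}.
\end{equation}

\subsection{Raising the Threshold}

To increase $t$ by $c$ while staying in $E$, we lower each singular value of $\beta$ by $c$, stopping at zero.

\begin{lem}\label{threshold}
For $\beta\in\aich$ put $\beta[0]:=\beta$, and for $c>0$ put
$$\beta[c]:=\beta\circ g_{c}(\rho(\beta)),\qquad\text{where}\quad g_{c}(x):=1-\frac{c}{c+(x-c)_{+}}.$$
Then $\beta[c]$ is continuous in $(\beta,c)$, and if $(\alpha,t,\beta)\in E$ then $(\alpha,t+c,\beta[c])\in E$.
\end{lem}
\begin{proof}
For $x\geqslant0$ we have $xg_{c}(x)=(x-c)_{+}$ and $x(1-g_{c}(x))=\min(x,c)$. Hence
$$\rho(\beta[c])=(\rho(\beta)-c)_{+},\qquad\|\beta-\beta[c]\|\leqslant c.$$
The formula for $\beta[c]$ gives continuity where $c>0$, and the inequality gives continuity where $c=0$. The last claim holds because $((\alpha-t)_{+}-c)_{+}=(\alpha-t-c)_{+}$.
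\end{proof}

\begin{prop}\label{retract}
The formula
$$h_{\tau}(\alpha,t,\beta):=(\alpha,t+c,\beta[c]),\qquad c:=\tau\,(\mu_{k}(\alpha)-t),\quad 0\leqslant\tau\leqslant1,$$
defines a based strong deformation retraction of $N_{k}$ onto $\tilde{X}_{k-1}$.
\end{prop}
\begin{proof}
By Lemma \ref{threshold} this is a strong deformation retraction of $N_{k}'$ onto $\tilde{X}_{k-1}'$. It leaves $\alpha$ unchanged, so the composite $[0,1]\times N_{k}'\xrightarrow{h}N_{k}'\to\spp$ is proper. Hence $h$ is proper and extends to the compactifications.
\end{proof}

\begin{defn}
The map $\tilde{\pi}_{k}:\tilde{X}_{k}\to\tilde{X}_{k-1}$ is the restriction of $h_{1}:N_{k}\to\tilde{X}_{k-1}$.
\end{defn}

\begin{rem}\label{same}
Suppose that $d\leqslant\dim V_{1}$. For $a\in\svo$ put $\alpha:=\exp(a)$ and $t:=\mu_{k+1}(\alpha)$, and let $P_{k}(a)$ be the image of $(\alpha-t)_{+}$. Ullman's $k^{\text{th}}$ space is the quotient of $\svo\times\Ell$ which remembers only $a$ and the restriction of the isometry $\theta$ to $P_{k}(a)$. The map
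$$\svo\times\Ell\to\tilde{X}_{k}',\qquad(a,\theta)\mapsto(\alpha,t,\theta\circ(\alpha-t)_{+})$$
makes exactly these identifications. It is proper, and it is surjective by polar decomposition, so it is a quotient map. Since $(\theta\circ(\alpha-t)_{+})[c]=\theta\circ(\alpha-t-c)_{+}$, the map $\tilde{\pi}_{k}$ restricts $\theta$ from $P_{k}(a)$ to $P_{k-1}(a)$. So our spaces and the maps between them are those of \cite[\S\S4.1--4.2]{Thesis}. This comparison is not used below.
\end{rem}

\section{The Cofibres}\label{cofibres}

\subsection{The Mapping Cone}

Fix $k$ with $1\leqslant k\leqslant d$. We now map a cone into $N_{k}$, and show that attaching it to $\tilde{X}_{k}$ accounts for the whole space.

\begin{defn}
Set
$$\tilde{Z}_{k}':=\{(W,\gamma,\psi):W\in G_{k}(V_{0}),\ \gamma\in\Hom(W,V_{1}),\ \psi\in s_{++}(W^{\bot})\},$$
topologized as an open subset of the bundle $\Hom(T,V_{1})\oplus s(T^{\bot})$.
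\end{defn}

Replacing $\psi$ by $\log\psi$ identifies $\tilde{Z}_{k}'$ with the whole of this bundle, so that
\begin{equation}\label{thom}
\tilde{Z}_{k}\cong G_{k}(V_{0})^{\Hom(T,V_{1})\oplus s(T^{\bot})}.
\end{equation}
We extend $\gamma$ and $\psi$ by zero to maps defined on $V_{0}$, and write $p_{W}$ for the orthogonal projection onto $W$. For $(u,W,\gamma,\psi)\in[0,\infty)\times\tilde{Z}_{k}'$ put
$$\Phi_{k}(u,W,\gamma,\psi):=(\alpha,t,\gamma),\qquad\text{where}\quad t:=\|\psi\|+u,\quad\alpha:=\rho(\gamma)+t\,p_{W}+\psi.$$
On $W$ we have $\alpha=\rho(\gamma)+t\geqslant t$, while on $W^{\bot}$ we have $\alpha=\psi\leqslant t$. It follows that
\begin{equation}\label{eigen}
(\alpha-t)_{+}=\rho(\gamma),\qquad\mu_{k+1}(\alpha)=\|\psi\|=t-u,\qquad\mu_{k}(\alpha)=t+\min_{w\in W,\ \|w\|=1}\|\gamma w\|.
\end{equation}
For $k=d$ the middle equation reads $0=0$, by our conventions.

Let $O\subseteq[0,\infty)\times\tilde{Z}_{k}'$ be the open set on which $\alpha$ is invertible. It contains every point with $t>0$, so it omits only points with $k=d$ and $u=0$. By \eqref{eigen} we have a continuous map $\Phi_{k}:O\to N_{k}'$, whose value lies in $\tilde{X}_{k}'$ exactly when $u=0$.

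\begin{lem}\label{proper}
The map $\Phi_{k}:O\to N_{k}'$ is proper, and so extends to a based map $\Phi_{k}:C\tilde{Z}_{k}\to N_{k}$.
\end{lem}
\begin{proof}
Every compact subset of $\spp$ lies in a set of the form $\{\varepsilon\leqslant\alpha\leqslant R\}$ with $\varepsilon>0$. The condition $\varepsilon\leqslant\alpha\leqslant R$ cuts out a closed subset of $[0,\infty)\times\tilde{Z}_{k}'$ which is contained in $O$. This subset is compact, since on it we have $u\leqslant R$, $\|\gamma\|\leqslant R$, and $\varepsilon\leqslant\psi\leqslant R$ on $W^{\bot}$. Thus the composite $O\to N_{k}'\to\spp$ is proper, and \S\ref{notes} applies.
\end{proof}

\begin{defn}
The map $\tilde{\phi}_{k}:\tilde{Z}_{k}\to\tilde{X}_{k}$ is the restriction of $\Phi_{k}$ to $u=0$.
\end{defn}

\begin{prop}\label{cone}
The inclusion of $\tilde{X}_{k}$ and the map $\Phi_{k}$ together give a homeomorphism
$$C_{\tilde{\phi}_{k}}=\tilde{X}_{k}\cup_{\tilde{\phi}_{k}}C\tilde{Z}_{k}\xrightarrow{\ \cong\ }N_{k}.$$
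\end{prop}
\begin{proof}
This is a continuous map from a compact space to a Hausdorff space, and it is the identity on $\tilde{X}_{k}$. So it suffices to show that $\Phi_{k}$ is a bijection from $(0,\infty)\times\tilde{Z}_{k}'$ to $N_{k}'\setminus\tilde{X}_{k}'$.

Take $(\alpha,t,\beta)\in E$ with $\mu_{k+1}(\alpha)<t\leqslant\mu_{k}(\alpha)$. For any preimage $(u,W,\gamma,\psi)$ with $u>0$, the operator $\alpha$ preserves $W$, with $\alpha\geqslant t$ on $W$ and $\alpha<t$ on $W^{\bot}$. This forces
\begin{equation}\label{inverse}
W=\bigoplus_{x\geqslant t}\ker(\alpha-x),\qquad\gamma=\beta|_{W},\qquad\psi=\alpha|_{W^{\bot}},\qquad u=t-\mu_{k+1}(\alpha).
\end{equation}
Conversely, these formulae do define a preimage. Indeed, exactly $k$ eigenvalues of $\alpha$ are at least $t$, so $\dim W=k$ and $\|\psi\|+u=t$. The operator $\rho(\beta)=(\alpha-t)_{+}$ vanishes on $W^{\bot}$, hence so does $\beta$. It equals $\alpha-t$ on $W$, so $\alpha=\rho(\gamma)+t\,p_{W}+\psi$.
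\end{proof}

\subsection{Stabilizing the Tower}\label{stabilizing}

We now have all that is needed for the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The cofibre sequences.} By Proposition \ref{cone}, the sequence
$$\tilde{Z}_{k}\xrightarrow{\tilde{\phi}_{k}}\tilde{X}_{k}\hookrightarrow N_{k}\longrightarrow N_{k}/\tilde{X}_{k}\cong\Sigma\tilde{Z}_{k}$$
is the mapping cone sequence of $\tilde{\phi}_{k}$. Let $\tilde{\delta}_{k}$ be the restriction of its last map to $\tilde{X}_{k-1}$. By Proposition \ref{retract}, $h_{1}:N_{k}\to\tilde{X}_{k-1}$ is a homotopy equivalence inverse to the inclusion, and its restriction to $\tilde{X}_{k}$ is $\tilde{\pi}_{k}$. Hence we have a cofibre sequence
\begin{equation}\label{unstable}
\tilde{Z}_{k}\xrightarrow{\tilde{\phi}_{k}}\tilde{X}_{k}\xrightarrow{\tilde{\pi}_{k}}\tilde{X}_{k-1}\xrightarrow{\tilde{\delta}_{k}}\Sigma\tilde{Z}_{k}.
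\end{equation}

\emph{Finiteness.} Call a based $G$-space finite if it has the based $G$-homotopy type of a finite $G$-$CW$-complex. By cellular approximation, the mapping cone of a map between finite spaces is finite. Illman \cite{Illman} proved that a compact smooth $G$-manifold admits a finite $G$-$CW$-structure. The Thom space of a smooth $G$-vector bundle $\xi$ over a closed $G$-manifold $M$ is the mapping cone of the sphere bundle projection $S(\xi)_{\infty}\to M_{\infty}$, and so is finite. By \eqref{ends} and \eqref{thom} this covers $\tilde{X}_{d}$ and every $\tilde{Z}_{k}$. As $\tilde{X}_{k-1}\simeq C_{\tilde{\phi}_{k}}$, every $\tilde{X}_{k}$ is finite by downward induction.

\emph{Desuspension.} Set $X_{k}:=\Sigma^{-\svo}\Sigma^{\infty}\tilde{X}_{k}$, and obtain $\phi_{k}$, $\pi_{k}$ and $\delta_{k}$ by applying the same functor to \eqref{unstable}. By \eqref{ends} we have $X_{d}=\Sigma^{\infty}\Ell_{\infty}$ and $X_{0}=S^{0}$. No map $\tilde{\pi}_{k}$ changes $\alpha$, so their composite is the projection $S^{\svo}\wedge\Ell_{\infty}\to S^{\svo}$. This proves part 1.

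For part 2, write operators in block form with respect to $V_{0}=T\oplus T^{\bot}$, and use the decomposition $\Hom(T,T)=s(T)\oplus i\,s(T)$. This gives isomorphisms of $G$-bundles over $G_{k}(V_{0})$:
\begin{align*}
\svo&\cong s(T)\oplus s(T^{\bot})\oplus\Hom(T,T^{\bot}),\\
\Hom(T,V_{0})&\cong s(T)\oplus s(T)\oplus\Hom(T,T^{\bot}).
\end{align*}
Hence $s(T^{\bot})-\svo\cong s(T)-\Hom(T,V_{0})$ as virtual bundles, and \eqref{thom} gives
$$\Sigma^{-\svo}\Sigma^{\infty}\tilde{Z}_{k}\simeq G_{k}(V_{0})^{\Hom(T,V_{1}-V_{0})\oplus s(T)}.$$

\emph{Naturality.} Every formula above is preserved by unitary isomorphisms of $V_{0}$. If $j$ is an isometric embedding of $V_{1}$ then $\rho(j\beta)=\rho(\beta)$ and $(j\beta)[c]=j\circ\beta[c]$. So composition with $j$ commutes with $h_{\tau}$ and $\Phi_{k}$, and therefore with each map in \eqref{unstable}.
\end{proof}

\section{The Subrepresentation Case}\label{subrep}

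Ullman conjectured that his tower splits when $V_{0}$ is a subrepresentation of $V_{1}$, and proved this for $d=2$ \cite[\S7.2]{Thesis}, \cite{Ullman}. The general case follows quickly from the formulae above. We do not address his finer conjecture \cite[Conjecture 7.1.1]{Thesis}, which compares the tower with Miller's filtration.

\begin{thm}
Suppose that there is an equivariant linear isometry $I:V_{0}\to V_{1}$. Then each $\tilde{\phi}_{k}$ has a left inverse up to $G$-homotopy. Consequently the tower splits:
$$X_{k}\simeq\bigvee_{r=0}^{k}G_{r}(V_{0})^{\Hom(T,V_{1}-V_{0})\oplus s(T)}\qquad(0\leqslant k\leqslant d).$$
\end{thm}
\begin{proof}
Let $Q\subseteq\tilde{X}_{k}'$ be the open set where $\mu_{k}(\alpha)>\mu_{k+1}(\alpha)$. By \eqref{eigen}, its preimage under $\tilde{\phi}_{k}$ is the set $J\subseteq\tilde{Z}_{k}'$ where $\gamma$ is injective on $W$. The restriction $J\to Q$ is proper. It is also bijective, with inverse given by \eqref{inverse} after replacing $x\geqslant t$ by $x>t$. So it is a homeomorphism.

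Let $B'\subseteq\tilde{Z}_{k}'$ be the open $G$-subset on which $\eta:=\gamma|_{W}-I|_{W}$ has norm less than $1$. Then $B'\subseteq J$, so $\tilde{\phi}_{k}$ identifies $B'$ with an open subset of $\tilde{X}_{k}'$. Collapsing the complement of this subset gives a map $q:\tilde{X}_{k}\to B$, and $q\circ\tilde{\phi}_{k}$ is the collapse $\tilde{Z}_{k}\to B$.

Now use $(W,\eta,\psi)$ as coordinates on $\tilde{Z}_{k}'$, and identify $B$ with $\tilde{Z}_{k}$ by $\eta\mapsto\eta/(1-\|\eta\|)$. For $0\leqslant\tau\leqslant1$, send $\eta$ to $\eta/(1-\tau\|\eta\|)$ when $\tau\|\eta\|<1$ and to the basepoint otherwise. This is a based $G$-homotopy from the identity to $q\circ\tilde{\phi}_{k}$.

Thus $\phi_{k}$ has a left inverse, so the $k^{\text{th}}$ triangle of Theorem \ref{main} splits. The wedge decomposition follows by induction on $k$.
\end{proof}

The case $k=d$ recovers the equivariant form of Miller's splitting.

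\end{document}
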